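\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\title[Entropy and atoms along center leaves]
{Entropy and atoms along center leaves:\\ a short proof of a theorem of Viana and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For partially hyperbolic diffeomorphisms of the $3$-torus isotopic to an Anosov automorphism with
expanding center, Viana and Yang showed that ergodic measures with large entropy have non-atomic
disintegration along the center foliation and, in the $C^2$ case, positive center exponent.
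We deduce both conclusions, for $C^1$ maps, from a single inequality. It is proved by counting
cubes, in the manner of the Margulis--Ruelle inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

One of the oldest links between entropy and expansion is the inequality of Margulis and
Ruelle~\cite{Rue78}. Its proof is elementary: fix an iterate of the map, cut the manifold into
small cubes, and count how many cubes the image of each one can meet. Our purpose is to show that
the same count, made with two grids instead of one, also detects whether a measure has atoms along
a center foliation. We begin with the setting and some history.

\subsection{Partial hyperbolicity}

A $C^1$ diffeomorphism $f$ of $\TT^3=\RR^3/\ZZ^3$ is \emph{partially hyperbolic} if $Df$ preserves
a splitting $E^{ss}\oplus E^c\oplus E^{uu}$ into continuous line bundles such that, for some
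Riemannian metric and at every point $x$,
$$
\|Df\mid E^{ss}_x\|<\|Df\mid E^c_x\|<\|Df\mid E^{uu}_x\|
\quad\text{and}\quad
\|Df\mid E^{ss}_x\|<1<\|Df\mid E^{uu}_x\|.
$$
The \emph{center Lyapunov exponent} of an ergodic probability measure $\mu$ is the number
$\lambda^c(\mu)=\int\log\|Df\mid E^c\|\,d\mu$. By the Birkhoff theorem,
\begin{equation}\label{eq.exponent}
\lim_{n\to\infty}\frac1n\log\|Df^n\mid E^c_x\|=\lambda^c(\mu)
\quad\text{for $\mu$-almost every $x$.}
\end{equation}
This does not depend on the metric, and from now on we use the flat one.

Fix a linear automorphism $A$ of $\TT^3$ with eigenvalues $\lambda_1<1<\lambda_2<\lambda_3$ and
eigenvectors $e_1,e_2,e_3$. Note that $|\lambda_1|=1/(\lambda_2\lambda_3)<1$. The center leaves of
$A$ are the lines parallel to $e_2$. Let $\cD(A)$ be the set of partially hyperbolic $C^1$
diffeomorphisms isotopic to $A$. Potrie~\cite{Pot15} showed that each $f\in\cD(A)$ has an invariant
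\emph{center foliation} $\cF^c$, with $C^1$ leaves tangent to $E^c$.

\subsection{Center foliations: atomic and non-atomic disintegration}

Shub, Wilkinson~\cite{SW00} and Ruelle, Wilkinson~\cite{RW01} found open sets of volume-preserving
diffeomorphisms, with circles as center leaves, for which a set of full volume has only finitely
many points on each leaf. Ponce, Tahzibi, Var\~ao~\cite{PTV14} found such atomic behavior in Anosov
isotopy classes as well, whereas Var\~ao~\cite{Var16} gave examples in those classes where the
conditional measures of volume are neither atomic nor Lebesgue. Viana, Yang~\cite{VY17} then proved
that large entropy rules out atoms, for any ergodic measure, and used this criterion to obtain open
sets of examples of the latter kind.

\subsection{Statement of the main result}

We give a new proof of that criterion, which is the main theorem of~\cite{VY17}.

\begin{main}[Viana, Yang]\label{main.criterion}
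Suppose that $f\in\cD(A)$ and that $\mu$ is an ergodic $f$-invariant probability measure such that
$h_\mu(f)>\log\lambda_3$. Then:
\begin{itemize}
\item[(a)] if $\mu(Z)=1$ then $Z\cap\cF^c(x)$ is uncountable for $\mu$-almost every $x$;
\item[(b)] $\lambda^c(\mu)\ge h_\mu(f)-\log\lambda_3>0$.
\end{itemize}
\end{main}

In~\cite{VY17} the exponent is shown to be non-negative, and to be positive if $f$ is $C^2$.
Part (b) is a little stronger, but we claim novelty only for the proof. Positivity for $C^1$ maps
also follows by combining~\cite{VY17} with Tahzibi, Zhang~\cite{TZ23}. Related bounds, in terms of
unstable volume growth, are due to Hua, Saghin, Xia~\cite{HSX08} and Saghin~\cite{Sag14}, and
Ures~\cite{Ure12} applied the first of these to measures of maximal entropy.

The original proof treats the linear map first. It develops the notion of entropy along an
expanding foliation and adapts the transverse dimension estimate of Ledrappier, Young~\cite{LY85}
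to the weak-unstable foliation (a similar estimate is attributed to Xie
in~\cite[Section~2.3]{VY17}). The conclusion is carried over to $f$ by showing that the Franks
semiconjugacy is an isomorphism for measures with large entropy. Two more arguments exclude negative
and zero exponents, the second one relying on Cogswell~\cite{Cog00}. Recently, Tong~\cite{Tong26}
removed the maximal inequality from the Ledrappier--Young argument by conditioning on fine
transverse cells. That work concerns the flag of strong-unstable laminations, and it retains the
increasing subordinate partitions.

None of those tools is needed here. We work directly with $f$ and prove one inequality,
Proposition~\ref{p.main}, from which (a) and (b) follow in a few lines. Apart from textbook ergodic
theory, the only result we quote is the topological description of the center foliation by
Hammerlindl, Potrie~\cite{HaP14}. It is an input to the original proof too, and it is trivial when
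$f=A$, the case to which the main technical work in~\cite{VY17} is applied.

The counting scheme is that of~\cite{Rue78}. The separation of entropy into a transverse part and
a leafwise part is modeled on the formula of Abramov, Rokhlin~\cite{AR62}. Conditioning on the
fibers of a projection that is not a factor map is familiar from the projection entropy of
Feng, Hu~\cite{FH09}.

\section{Geometry of the center foliation}

In this section we find coordinates transverse to $\cF^c$ in which $f$ acts through the matrix
$B=\operatorname{diag}(\lambda_1,\lambda_3)$. They come from the following \emph{leaf conjugacy}.

\begin{theorem}[\cite{HaP14}, Corollary 1.5]\label{t.leaf}
For each $f\in\cD(A)$ there is a homeomorphism $\psi$ of $\TT^3$ that sends every center leaf $L$
of $f$ onto a center leaf of $A$ and satisfies $\psi(f(L))=A(\psi(L))$.
\end{theorem}

By a \emph{center arc} we mean a compact arc inside a leaf of $\cF^c$, or a lift of such an arc
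to $\RR^3$.

\begin{lemma}\label{l.coordinates}
There are a continuous map $\pi:\RR^3\to\RR^2$, a countable set $\Gamma\subset\RR^2$ and a constant
$\delta>0$ such that:
\begin{itemize}
\item[(a)] $x$ and $y$ project into the same leaf of $\cF^c$ if and only if
$\pi(x)-\pi(y)\in\Gamma$;
\item[(b)] if $G$ is a lift of $f^n$, $n\ge1$, then $\pi\circ G-B^n\circ\pi$ is constant;
\item[(c)] if $\pi(x)=\pi(y)$ and $\|x-y\|<\delta$ then $x$ and $y$ are joined by a center arc of
length at most $2\|x-y\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $p(t_1e_1+t_2e_2+t_3e_3)=(t_1,t_3)$, so that $p\circ A=B\circ p$, and let $\Gamma=p(\ZZ^3)$.
Two points $u,v\in\RR^3$ project into the same center leaf of $A$ exactly when
$p(u)-p(v)\in\Gamma$. Take a lift $\Psi$ of $\psi$ and put $\pi=p\circ\Psi$. Then (a) holds.

The points $\Psi(G(x))$ and $A^n\Psi(x)$ project into the same center leaf of $A$. So the continuous
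map $\pi\circ G-B^n\circ\pi$ sends the connected space $\RR^3$ into the countable set $\Gamma$.
This proves (b).

If $\pi(x)=\pi(y)$, the segment from $\Psi(x)$ to $\Psi(y)$ is parallel to $e_2$. Its pre-image
$\gamma$ under $\Psi$ joins $x$ to $y$ and projects into a leaf of $\cF^c$. A leaf contains only
countably many plaques of any foliation box, so $\gamma$ stays locally in one plaque: it is a center
arc. Now $\Psi$, $\Psi^{-1}$ and $E^c$ are uniformly continuous. Hence, if $\delta$ is small enough
and $\|x-y\|<\delta$, the diameter of $\gamma$ is so small that its unit tangent vector $\gamma'$
satisfies $\langle\gamma',v\rangle\ge1/2$ throughout, where $v$ is the value of $\gamma'$ at $x$.
Integrating, we get $\operatorname{length}(\gamma)/2\le\langle y-x,v\rangle\le\|x-y\|$.
\end{proof}

\section{An entropy inequality}

Fix $f\in\cD(A)$ and an ergodic invariant probability measure $\mu$. We identify $\TT^3$, as a
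measurable space, with the cube $[0,1)^3$. Then $\pi$ becomes a bounded measurable map from $\TT^3$
to $\RR^2$. We use three kinds of partitions of $\TT^3$:
\begin{itemize}
\item $\cP_m$ consists of the half-open dyadic cubes of side $2^{-m}$;
\item $\cQ_k$ consists of the pre-images under $\pi$ of the half-open dyadic squares of side
$2^{-k}$;
\item $\xi$ consists of the level sets of $\pi$.
\end{itemize}
The partitions $\cQ_k$ are finite and increase to $\xi$. By Lemma~\ref{l.coordinates}(a),
\emph{every center leaf is a countable union of elements of $\xi$}. No invariance property of $\xi$
will be required.

\subsection{Main proposition}

Disintegrate $\mu$ with respect to $\xi$. Thus $\mu=\int\mu_x\,d\mu(x)$, where the probability
measure $\mu_x$ depends only on $\pi(x)$, and $\mu_x(\xi(x))=1$ for almost every $x$. Consider the
set of atoms
$$
W=\{x\in\TT^3:\mu_x(\{x\})>0\}.
$$
It is measurable, because $\mu_x(\{x\})=\lim_m\mu_x(\cP_m(x))$. The next statement says that the
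transverse directions contribute at most $\log\lambda_3$ to the entropy, and that center expansion
contributes only outside $W$.

\begin{proposition}\label{p.main}
$h_\mu(f)\le\log\lambda_3+\big(1-\mu(W)\big)\max\{\lambda^c(\mu),0\}$.
\end{proposition}

In the proof we estimate the entropy of $f^n$ with respect to $\cP_m\vee\cQ_k$, and let $k$, then
$m$, then $n$ go to infinity. Besides the chain rule, we use the following standard facts
(see \cite[Chapter~4]{Wal82} or \cite{Rok67}), where $\alpha$ and $\beta$ are finite partitions and
$g$ preserves $\mu$:
\begin{itemize}
\item[(E1)] if $\beta$ refines $\alpha$ then
$h_\mu(g,\alpha)\le h_\mu(g,\beta)\le H_\mu(g^{-1}\beta\mid\beta)$;
\item[(E2)] if each element of $\beta$ meets at most $N$ elements of $\alpha$ then
$H_\mu(\alpha\mid\beta)\le\log N$;
\item[(E3)] if measurable partitions $\eta_k$ increase to $\eta$ then
$H_\mu(\alpha\mid\eta_k)\to H_\mu(\alpha\mid\eta)$;
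\item[(E4)] $h_\mu(f^n,\cP_m)\to h_\mu(f^n)=n\,h_\mu(f)$ as $m\to\infty$.
\end{itemize}

\subsection{Auxiliary lemmas}

Fix $n\ge1$ and write $g=f^n$ and $J_n(x)=\|Df^n\mid E^c_x\|$. The first count takes place across
the center leaves.

\begin{lemma}\label{l.across}
For every large $m$,
$$
h_\mu(g,\cP_m)\le\log(6\lambda_3^n)+H_\mu(g^{-1}\cP_m\mid\cP_m\vee\xi).
$$
\end{lemma}

\begin{proof}
Let $K=\max\|Dg\|$ and take $m$ such that $(K+1)\sqrt3\,2^{-m}<1$. For every $k$, property (E1) and
the chain rule give
\begin{equation}\label{eq.split}
\begin{aligned}
h_\mu(g,\cP_m)
&\le H_\mu(g^{-1}\cP_m\vee g^{-1}\cQ_k\mid\cP_m\vee\cQ_k)\\
&=H_\mu(g^{-1}\cP_m\mid\cP_m\vee\cQ_k)+H_\mu(g^{-1}\cQ_k\mid g^{-1}\cP_m\vee\cP_m\vee\cQ_k).
\end{aligned}
\end{equation}

Let $S$ be an element of $g^{-1}\cP_m\vee\cP_m\vee\cQ_k$. Pick $x\in S$, and let $G$ be the lift of
$g$ with $G(x)=g(x)\in[0,1)^3$. For any $y\in S$, the vector $G(y)-g(y)$ belongs to $\ZZ^3$ and
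$$
\|G(y)-g(y)\|\le\|G(y)-G(x)\|+\|g(x)-g(y)\|\le(K+1)\sqrt3\,2^{-m}<1.
$$
So $g=G$ on $S$. By Lemma~\ref{l.coordinates}(b), it follows that $\pi(g(S))$ is a translate of
$B^n(\pi(S))$. Hence it lies in a rectangle with sides parallel to the axes, of lengths
$|\lambda_1|^n2^{-k}$ and $\lambda_3^n2^{-k}$. Such a rectangle meets at most
$2(\lambda_3^n+2)\le6\lambda_3^n$ dyadic squares of side $2^{-k}$. Thus $S$ meets at most
$6\lambda_3^n$ elements of $g^{-1}\cQ_k$.

By (E2), the last term in \eqref{eq.split} is at most $\log(6\lambda_3^n)$. Now let $k\to\infty$ and
apply (E3) to the other term.
\end{proof}

The second count takes place along the center leaves.

\begin{lemma}\label{l.along}
$\displaystyle
\limsup_{m\to\infty}H_\mu(g^{-1}\cP_m\mid\cP_m\vee\xi)
\le\int_{\TT^3\setminus W}\log\big(72(1+J_n)\big)\,d\mu.$
\end{lemma}

\begin{proof}
For almost every $x$, the conditional measure of $\mu$ on $\cP_m(x)\cap\xi(x)$ is the normalized
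restriction $\mu_{x,m}$ of $\mu_x$ to $\cP_m(x)$. Therefore,
$$
H_\mu(g^{-1}\cP_m\mid\cP_m\vee\xi)=\int H_m(x)\,d\mu(x),
\quad\text{where } H_m(x)=H_{\mu_{x,m}}(g^{-1}\cP_m).
$$

The following holds for all $m$ beyond a threshold independent of $x$. By
Lemma~\ref{l.coordinates}(c), and since $2\sqrt3<4$, the set $\cP_m(x)\cap\xi(x)$ lies in the center
arc $I$ with midpoint $x$ and length $8\cdot2^{-m}$. By uniform continuity, $J_n\le1+J_n(x)$ on $I$.
So $g(I)$ has length at most $8(1+J_n(x))2^{-m}$, and can be cut into at most $9(1+J_n(x))$ arcs of
length at most $2^{-m}$. Each of these meets at most $8$ cubes of $\cP_m$. Hence $\mu_{x,m}$ is
carried by at most $72(1+J_n(x))$ elements of $g^{-1}\cP_m$, and so
\begin{equation}\label{eq.bound}
H_m(x)\le\log\big(72(1+J_n(x))\big).
\end{equation}

If $x\in W$ then $\mu_{x,m}(\{x\})=\mu_x(\{x\})/\mu_x(\cP_m(x))\to1$ as $m\to\infty$. In this case
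$H_m(x)$ is the entropy of a probability vector with a bounded number of non-zero entries, the
largest of which tends to $1$. Thus $H_m\to0$ almost everywhere on $W$. The functions $H_m$ are
uniformly bounded, by \eqref{eq.bound}, so Fatou's lemma gives
$\limsup_m\int H_m\,d\mu\le\int\limsup_mH_m\,d\mu$. Using \eqref{eq.bound} outside $W$, we get the
claim.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}

Let $m\to\infty$ in Lemma~\ref{l.across}, use (E4) and Lemma~\ref{l.along}, and divide by $n$:
$$
h_\mu(f)\le\log\lambda_3+\frac{\log6}{n}
+\int_{\TT^3\setminus W}\frac1n\log\big(72(1+J_n)\big)\,d\mu
\quad\text{for every $n\ge1$.}
$$
The integrands are uniformly bounded, since $J_n\le(\max\|Df\|)^n$. By \eqref{eq.exponent}, they
converge almost everywhere to $\max\{\lambda^c(\mu),0\}$. The proposition follows by dominated
convergence. \qed

\subsection{Proof of Theorem~\ref{main.criterion}}

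By Proposition~\ref{p.main} and the hypothesis,
$$
\big(1-\mu(W)\big)\max\{\lambda^c(\mu),0\}\ge h_\mu(f)-\log\lambda_3>0.
$$
This proves (b), and it also shows that $\mu(W)<1$.

We claim that, in fact, $\mu(W)=0$. A probability measure has only countably many atoms, so $W$
meets each element of $\xi$, and hence each center leaf, in a countable set. Since $f$ permutes the
center leaves, the invariant set $W^*=\bigcup_{j\in\ZZ}f^j(W)$ also meets each leaf in a countable
set. Suppose that $\mu(W)>0$. Then $\mu(W^*)=1$, by ergodicity, and so almost every $\mu_x$ is
carried by the countable set $W^*\cap\xi(x)$. Such a measure is carried by its atoms, that is,
$\mu_x(W)=1$. Integrating, we find that $\mu(W)=1$, a contradiction.

The claim gives $\mu_x(W)=0$ for almost every $x$, which means that almost every $\mu_x$ has no
atoms. Finally, let $\mu(Z)=1$; passing to a subset, we may take $Z$ to be a Borel set. For almost
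every $x$, the set $Z\cap\xi(x)$ has full measure for the atomless probability $\mu_x$, and so it is
uncountable. Since $\xi(x)\subset\cF^c(x)$, this proves (a). \qed

\end{document}
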